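# Sharp thresholds for oscillations in complex networks with delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed self-regulation can make a large network oscillate. For mutualistic networks, Liu et al. recently estimated the critical delay from an approximate one-dimensional reduction. Here, we determine the critical delay of the full system, with proofs. On Erdős–Rényi networks of any mean degree $d\ge1$, it is asymptotically the smaller of two explicit values. One belongs to the collective mode described by the reduction. The other belongs to a mode carried by a hub and its neighbors, which the reduction misses. The reduction is asymptotically exact precisely when the maximum degree $\Delta$ is at most $(\alpha_c+o(1))d^3$, where $\alpha_c\approx0.375$. On scale-free networks with degree exponent above three, the critical delay is an explicit multiple of $\Delta^{-1/3}$, and the three standard reductions all err by unbounded factors. On dense random networks we also obtain the next order, where the degree variance enters the effective coupling with coefficient $3/4-1/(2\pi)$ instead of $1$.

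## I. Introduction

Population cycles and many other rhythms of networked systems arise because regulation acts with a lag. A short lag leaves the equilibrium stable, while a long one makes the system overshoot. The basic task is to predict, from the structure of the network, the delay at which this change occurs.

Much is known when the linearized dynamics split into independent modes. Jirsa and Ding [1], Pigani et al. [2] and Yang et al. [3] related delay thresholds of large random systems to the spectrum of a community matrix. When the delayed and instantaneous terms do not commute, this splitting is lost. Hocine et al. recently examined this difficulty in a three-node network [4].

Dimension reduction offers another route [5,6]. Liu et al. applied the Gao–Barzel–Barabási (GBB) reduction to a mutualistic network with delayed intraspecific competition [7]. They obtained a closed formula for the critical delay and supported it by simulations and a circuit experiment. Their formula is exact for the reduced equation, but its error for the network was not bounded. Work on the validity of such reductions has mostly concerned equilibria and collapse [8,9].

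There is reason for caution, because hubs can dominate a spectrum. Krivelevich and Sudakov proved that the top adjacency eigenvalue of a random graph is asymptotically $\max(d,\sqrt\Delta)$ [10]. Meena et al. [11] and Dawn et al. [12] showed how hubs can decide stability in systems without delay.

Here, we solve the threshold problem for the model of Ref. [7] on large Erdős–Rényi (ER) networks of every density with $d\ge1$, and on scale-free networks with finite degree variance. We prove the prediction of Ref. [7] where it holds, locate where it stops holding, and give the law that replaces it. Splitting a random graph into stars and a bulk, and pruning edges between hubs, are ideas from the theory of adjacency spectra [10,13,14]. Our problem is not self-adjoint, so the variational arguments of that theory are unavailable, and both bounds on the threshold need other tools.

## II. Model and onset of oscillations

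Let $A=(a_{ij})$ be the adjacency matrix of a simple undirected graph with $N$ nodes, degrees $k_i$ and maximum degree $\Delta$. The model is

$$
\dot x_i(t)=x_i(t)\Big(r-sx_i(t-\tau)+\frac{\sum_ja_{ij}x_j(t)}{D+Ex_i(t)}\Big).\tag{1}
$$

As in the analysis of Ref. [7], the fixed parameters $r,s,D,E>0$ are the same at all nodes. We measure time in units of $E$ and put

$$T=\tau/E,\qquad \rho=Er,\qquad \delta=sD,\qquad c=\rho+\delta .$$

At a positive equilibrium $x^*$, the rates $b_i=Esx_i^*$ satisfy

$$
(b_i-\rho)(b_i+\delta)=\sum_ja_{ij}b_j.\tag{2}
$$

A perturbation $\xi e^{\lambda t}$ solves the linearized system when

$$
(M-A)\xi=0,\qquad m_i=(1+\delta/b_i)(wb_i+\lambda)-c,\qquad w=1+e^{-\lambda T},\tag{3}
$$

where $M=\operatorname{diag}(m_i)$. The **critical delay** is $\tau^*=ET^*$, where $T^*$ is the infimum of those $T$ for which Eq. (3) has a root with $\operatorname{Re}\lambda\ge0$. For smaller delays the equilibrium is locally asymptotically stable [15].

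### Reduced and full critical delays

A one-dimensional reduction replaces the network by one coupling $\beta$. The prediction of Ref. [7] is then

$$
T_{\rm red}(\beta)=\Theta(b):=\frac{\arccos(B/b)}{\sqrt{b^2-B^2}},\qquad B=B(b)=\frac{\delta(b-\rho)}{b+\delta},\tag{4}
$$

where $b>0$ solves $(b-\rho)(b+\delta)=\beta b$. For large $\beta$ we have $T_{\rm red}\sim\pi/(2\beta)$. The GBB reduction takes $\beta=\langle k^2\rangle/\langle k\rangle$, the mean-field approximation takes $\beta=\langle k\rangle$, and the spectral reduction takes the top eigenvalue of $A$.

One choice of $\beta$ always gives a safe delay.

**Theorem 1.** *On every graph, system (1) has a unique positive equilibrium, and $T^*\ge T_{\rm red}(\Delta)$. Equality holds on regular graphs. Stability can be lost only through a pair of roots $\pm\mathrm i\omega$ with $\omega>0$.*

### Collective and hub oscillations in random networks

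We first motivate the second mode. Consider a hub of large degree $k$ in a background of degree $d$. Equation (2) suggests that its neighbors have a common rate $z$, with $z^2\approx b_{\rm hub}+d^2$ and $b_{\rm hub}^2\approx kz$. Keeping only the hub and its neighbors in Eq. (3) leads to

$$
F_z(\lambda):=w(wz+\lambda)-zh^2=0,\qquad h^2=1-d^2/z^2.\tag{5}
$$

We therefore define $z=z(k)>d$, the angle $\varphi=\varphi(k)\in[2\pi/3,\pi)$ and the hub delay by

$$
(z^2-d^2)^2=kz,\qquad \cos\varphi=-\frac12\Big(1+\frac{d^2}{z^2}\Big),\qquad T_{\rm hub}(k)=\frac{\varphi}{2z\sin\varphi}.\tag{6}
$$

As $k$ grows, $z$ increases and $\varphi$ does not, so $T_{\rm hub}$ strictly decreases.

Our main result shows that these two modes determine the threshold. All limits for random networks are in probability as $N\to\infty$.

**Theorem 2.** *Consider an ER network with connection probability $C=d/N$, where $1\le d=d(N)\le N$. Then*

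$$
\boxed{\;T^*=(1+o(1))\,T_0,\qquad T_0=\min\Big\{\frac{\pi}{2d},\;T_{\rm hub}(\Delta)\Big\}.\;}\tag{7}
$$

*Suppose that the ratio of the two terms stays away from $1$. Then every critical frequency satisfies $\omega T^*=\pi/2+o(1)$ if the first term is smaller, and $\omega T^*=\varphi(\Delta)+o(1)$ if the second is smaller.*

To locate the transition, put $u=z(\Delta)/d$, so that $\Delta/d^3=(u^2-1)^2/u$. The two terms in Eq. (7) agree when $\varphi=\pi u\sin\varphi$. By monotonicity there is exactly one solution, $u\approx1.304$, which gives $\Delta/d^3=\alpha_c\approx0.375$. In this range $\Delta\sim\frac32\log N/\log\log N$. The GBB prediction is thus asymptotically exact if and only if $d\ge(1-o(1))d_c$, where

$$
d_c=\Big(\frac{3\log N}{2\alpha_c\log\log N}\Big)^{1/3}\approx1.59\Big(\frac{\log N}{\log\log N}\Big)^{1/3}.\tag{8}
$$

The constant does not depend on $r,s,D,E$. The scale also differs from $(\log N/\log\log N)^{1/2}$, where hubs take over the adjacency spectrum [10].

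Above $d_c$, the period at onset is four delays. It drops to about $2.52$ delays just below $d_c$, and tends to three delays when $d\ll d_c$. At fixed $d$ the reduction predicts a positive limiting threshold, whereas the true threshold tends to zero.

## III. Two tests of the reduced prediction

### Scale-free networks

In the Chung–Lu model [16], node $i$ has weight $\kappa_i=\kappa_0(N/i)^{1/(\gamma-1)}$ with $\kappa_0>0$ fixed. Edges are present independently with probabilities $\kappa_i\kappa_j/\sum_l\kappa_l$.

**Theorem 3.** *For every degree exponent $\gamma>3$,*

$$
\tau^*=(1+o(1))\,\frac{2\pi E}{3\sqrt3}\,\Delta^{-1/3},\tag{9}
$$

*and the period at onset is $(3+o(1))\tau^*$.*

On these networks $\langle k\rangle$ and $\langle k^2\rangle/\langle k\rangle$ stay bounded. The mean-field and GBB delays are therefore too long by a factor of order $\Delta^{1/3}$. The top eigenvalue of $A$ is at least $\sqrt\Delta$, so the spectral delay is too short by a factor of order at least $\Delta^{1/6}$. Both factors are powers of $N$.

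### Effective coupling in dense networks

In dense ER networks the reductions agree at leading order, and the next order separates them. Let $\sigma^2=\langle k^2\rangle-\langle k\rangle^2$.

**Theorem 4.** *For ER networks with $d/\log N\to\infty$, we have $T^*=T_{\rm red}(\beta^*)$, where*

$$
\beta^*=\langle k\rangle+\Big(\frac34-\frac1{2\pi}\Big)\frac{\sigma^2}{\langle k\rangle}+o(1),\qquad \frac{\sigma^2}{\langle k\rangle}=1-C+o(1).\tag{10}
$$

The coefficient is about $0.591$. The mean-field approximation replaces it by $0$ and the GBB reduction by $1$. For $C$ bounded away from $1$, the former therefore overestimates the critical delay, and the latter underestimates it by a smaller amount. This is the ordering seen numerically in Ref. [7].

## IV. Discussion

A delayed mutualistic network can start to oscillate collectively or around its largest hubs. Equation (7) decides between these routes. Since $d_c$ grows very slowly, it supports the use of the formula of Liu et al. on ER networks of quite modest degree, and Eq. (10) removes the leading error of that formula in the dense regime. On scale-free networks with $\gamma>3$ the hub route wins, and the onset is governed by the largest degree.

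Our results concern the first loss of linear stability. They do not determine the amplitude or stability of the resulting cycles, and Theorems 2–4 give no rate of convergence. Node-dependent parameters and exponents $\gamma\le3$ remain open.

## Appendix: Methods

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on $\rho$ and $\delta$. Estimates are uniform over nodes.

### 1. Balance identities and proof of Theorem 1

Equation (2) reads $b_i=\Gamma((Ab)_i)$, where $\Gamma$ is increasing and concave, $\Gamma(0)=\rho$, and $\sqrt y-\delta\le\Gamma(y)\le\sqrt y+\rho$. The constant vectors $\rho$ and $\Delta+\rho$ are a subsolution and a supersolution, so monotone iteration gives a solution. Since $\Gamma(ty)<t\Gamma(y)$ for $t>1$, the largest ratio of two positive solutions cannot exceed $1$. This proves uniqueness.

We will use three bounds:

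$$
b_i\le\Delta+\rho,\qquad k_i\lesssim b_i^{3/2},\qquad b_i\ge k-\delta\ \text{ on any subgraph of minimum degree }k.\tag{11}
$$

For the second, each neighbor $j$ of $i$ has $b_j^2\gtrsim b_i$, so $b_i^2\gtrsim k_i\sqrt{b_i}$. For the third, apply Eq. (2) at a node of the subgraph with the smallest rate.

Given a nonzero solution of Eq. (3), set $p_i=(1+\delta/b_i)|\xi_i|^2$. Normalize so that $\sum_ip_i=1$, which gives $\|\xi\|\le1$, and let $b_*=\sum_ib_ip_i$. Multiplying row $i$ by $\bar\xi_i$ gives

$$
(wb_i+\lambda)p_i-c|\xi_i|^2=\sum_ja_{ij}\bar\xi_i\xi_j.\tag{12}
$$

The inequality $2|\xi_i\xi_j|\le(b_j/b_i)|\xi_i|^2+(b_i/b_j)|\xi_j|^2$ and Eq. (2) give $\xi^\dagger A\xi\le b_*-\rho$. Jensen's inequality gives $\|\xi\|^2\le b_*/(b_*+\delta)$. Summing Eq. (12), we find that $\lambda+b_*e^{-\lambda T}$ is real and at most $B(b_*)<b_*$.

Hence all roots are negative at $T=0$, and zero is never a root. Roots in the closed right half-plane are bounded and vary continuously with $T$. If $T^*$ is finite, there is therefore a root $\mathrm i\omega$ with $\omega>0$ at $T^*$. For any such root, $\theta=\omega T$ satisfies

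$$
\sin\theta=\omega/b_*,\qquad \cos\theta\le B(b_*)/b_*\le\delta/b_*.\tag{13}
$$

Since $\arccos y/\sqrt{1-y^2}=\int_0^\infty dt/(\cosh t+y)$ for $|y|<1$,

$$
T=\frac{\theta}{b_*\sin\theta}\ge\int_0^\infty\frac{dt}{b_*\cosh t+B(b_*)}=\Theta(b_*).
$$

The integral shows that $\Theta$ is decreasing. The largest rate $b$ obeys $(b-\rho)(b+\delta)\le\Delta b$, so $T^*\ge T_{\rm red}(\Delta)$. On a regular graph the constant vector attains this bound. ∎

For an edge set $X$, put $\mathcal E(X)=\sum_{\{i,j\}\in X}|\xi_i||\xi_j|$. Let $\partial Y$ denote the edges leaving a node set $Y$. At a root $\mathrm i\omega$, the imaginary and real parts of Eq. (12) give

$$
\omega\sum_{i\in Y}(1-b_i/b_*)p_i\le\mathcal E(\partial Y),\tag{14}
$$

$$
(1+\cos\theta)\sum_i\chi_ib_ip_i\le c+2\mathcal E\big(\text{edges with }\chi_i+\chi_j\ne0\big),\tag{15}
$$

for every $Y$ and all signs $\chi_i\in\{-1,0,1\}$.

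### 2. Networks with sparse hubs

Theorems 2 and 3 follow from one deterministic statement. Take a sequence of graphs and numbers $d\ge0$ with

$$L=\max(d,\Delta^{1/3})\to\infty .$$

Assume that $d/L$ and $\Delta/L^3$ converge. Equation (6) gives $T_0\asymp1/L$, where $\pi/(2d)=\infty$ if $d=0$.

Let $K$ and the integer $R$ satisfy

$$K=d+o(L),\qquad K\ge L^{1-o(1)},\qquad \log\log L\ll R\le L^{o(1)}.$$

A *hub* is a node of degree above $K$. Let $U$ be the set of nodes within distance $R$ of a hub. A *cluster* is a component of the subgraph induced by $U$. We assume the following.

* **(H1)** Each cluster has at most one cycle.
* **(H2)** In each cluster, the hub degrees sum to at most $L^{3+o(1)}$. The degrees exceeding $L^{1.2}/\log L$ sum to at most $10\Delta+o(L^3)$.
* **(H3)** If $d\asymp L$, then $|U|=o(N)$, and the matrix $A'$ obtained by deleting all edges at hubs satisfies $\|A'-(d/N)\mathbf1\mathbf1^{\mathsf T}\|=o(L)$. In this case there is also a subgraph, the *core*, with $N-o(N)$ nodes and minimum degree at least $d-o(L)$, such that every node has $o(L^3)$ neighbors outside it.
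* **(H4)** If $\Delta\asymp L^3$, then for some fixed $\epsilon_0>0$ the set $\mathcal H=\{i:k_i\ge(1-\epsilon_0)\Delta\}$ is a single node or is separated in the following sense. For some $q\to\infty$ we have $|\mathcal H|\le L^{q/100}$, and the ball of radius $q$ about each node of $\mathcal H$ contains at most one cycle and no other node of $\mathcal H$.

**Theorem 5.** *Under (H1)–(H4), both conclusions of Theorem 2 hold.*

The proof occupies the rest of this section and Secs. 3–5.

**Geometry.** Give each non-hub in $U$ a *parent*, which is a neighbor one step closer to the hubs. This divides $U$ into trees, called *cells*, with one hub each. Call the other edges inside $U$ *links*. By (H1), a cluster with $m$ hubs has at most $m$ links.

Let $W$ consist of the hubs, the ends of the links, and their ancestors. By (H2), each cluster contains at most $(2R+1)m\le L^{2+o(1)}$ nodes of $W$. For $i\in W$, let $S_i$ be its set of children outside $W$, and put $S=\bigcup_iS_i$.

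The edges from $i$ to $S_i$ form node-disjoint *stars*. Every other edge either has both ends in $W$ or joins two non-hubs. A node of $S$ has one neighbor in $W$ and none in $S$. A node of $U\setminus(W\cup S)$ has no neighbor in $W$ and at most one in $S$.

A graph with at most one cycle per component can be oriented with all out-degrees at most one. Fix such an orientation of the clusters. If an edge set $X$ oriented in this way has in-degrees $n_i$, then Cauchy–Schwarz gives $\mathcal E(X)\le\|\xi\|(\sum_in_i|\xi_i|^2)^{1/2}$ for every vector $\xi$. If $X$ joins only non-hubs, it follows that

$$
\mathcal E(X)\le\sqrt K\sum_{i\text{ incident to }X}|\xi_i|^2.\tag{16}
$$

For the set $X_W$ of edges inside $W$, Eq. (11) gives $n_i\le k_i^{2/3}(L^{2+o(1)})^{1/3}\le b_iL^{2/3+o(1)}$. Hence

$$
\mathcal E(X_W)\le L^{1/3+o(1)}\|\xi\|\Big(\sum_ib_i|\xi_i|^2\Big)^{1/2}.\tag{17}
$$

**Lemma 1 (equilibrium).**

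(a) *We have $b_j\le d+o(L)$ if $j\notin W\cup S$, or if $j$ is at distance at least $R/2$ from the hubs. Also $b_j\lesssim L$ outside $W$. All nodes satisfy $b_i\lesssim L^2$ and $b_i^2\lesssim k_iL+L^{3+o(1)}$.*

(b) *Fix $\epsilon>0$. If $k_i\ge\epsilon L^3$ and $z=z(k_i)$, then $b_i=z^2-d^2+o(L^2)$. All but $o(L^3)$ neighbors $j$ of $i$ lie in $S_i$ and have $b_j=z+o(L)$.*

(c) *Let $n(x)$ be the largest number of nodes with $b_i>x$ in one cluster. For $L^{1.1}\lesssim x\lesssim L^2$,*

$$
x^2n(x)\le10d\Delta+O(L^3\sqrt x)+o(L^4).\tag{18}
$$

*Proof.* (a) Let $\mu_l$ be the maximum of $K$ and the rates at distance at least $l$ from the hubs. For $l\ge1$, Eq. (2) gives $\mu_l\le\sqrt{K\mu_{l-1}}+\rho$. Hence $\log(\mu_l/K)\le2\rho/K+O(2^{-l}\log L)$, which is $o(1)$ for $l\ge R/2$.

Let $\mu'$ be the largest rate outside $W\cup S$, and $\mu''$ the largest rate in $S$. We may assume that $\mu'>K$ and that it is attained in $U$. Then

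$$
\mu''\le\sqrt{L^3+\rho+K\mu'}+\rho=o(\mu'^2),\qquad \mu'\le\sqrt{\mu''+K\mu'}+\rho .
$$

So $\mu'\le(1+o(1))K$. Every neighbor $j\notin W$ of a node $i\in W$ therefore has $b_j\le\sqrt{b_i+d^2}+o(L)$, and

$$
(b_i-\rho)^2\le k_i\big(\sqrt{b_i+d^2}+o(L)\big)+y_i,\qquad y_i=\sum_{j\in W}a_{ij}b_j.\tag{19}
$$

Sum Eq. (19) over the nodes of $W$ in one cluster, and let $\mu$ be their largest rate. Their degrees sum to at most $L^{3+o(1)}$, and they span at most $L^{2+o(1)}$ edges. Thus

$$
\mu^2\le\sum b_i^2\le L^{3+o(1)}(\sqrt\mu+L)+L^{2+o(1)}\mu .
$$

This gives $\sum b_i^2\le L^{4+o(1)}$. By Cauchy–Schwarz, the same nodes satisfy

$$
y_i\le\sum b_j\le L^{3+o(1)}.\tag{20}
$$

Substituting into Eq. (19) gives $b_i\lesssim L^2$, and then the remaining claims of (a).

(b) By Eq. (11), $b_i\gtrsim L^2$. All but $o(L^3)$ neighbors $j$ lie in $S_i$ and, if $d\asymp L$, in the core. For these, Eqs. (2) and (11) give a lower bound matching the upper bound above, so $b_j=\sqrt{b_i+d^2}+o(L)$. The other neighbors contribute $o(L^4)$ to Eq. (2), by (a) and Eq. (20). Hence $b_i^2=k_i\sqrt{b_i+d^2}+o(L^4)$. The claim follows because $b^2/\sqrt{b+d^2}$ has logarithmic derivative at least $3/2$ in $b$.

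(c) The nodes being counted lie in $W$. The out-neighbor of $i$ contributes $O(L^2)=o(x^2)$ to $y_i$. The contributions of in-neighbors, summed over the cluster, are at most $L^{3+o(1)}$ by Eq. (20). So all but $L^{3+o(1)}/x^2$ nodes have $y_i\le x^2/\log L+O(L^2)$. If such a node has $b_i>x$, then Eq. (19) gives

$$
k_i\ge\frac{(1-o(1))\,x^2}{d+\sqrt x+o(L)}\gtrsim L^{1.2}.
$$

The second part of (H2) now gives Eq. (18). ∎

### 3. Reduction to small blocks

Put $\Lambda=\operatorname{diag}\big((1+\delta/b_i)(b_i+L)\big)$ and $\mathcal N=\Lambda^{-1/2}(M-A)\Lambda^{-1/2}$.

**Lemma 2.** *Uniformly for $|\lambda|\lesssim L$ and $T\lesssim1/L$, the matrix $\mathcal N$ is within $o(1)$ in operator norm of a direct sum of blocks*

$$
\frac{wb+\lambda}{b+L}\ \ (b\ge0),\qquad
\frac{\lambda+de^{-\lambda T}}{d+L},\qquad
\begin{pmatrix}w&-h\sqrt{\frac z{z+L}}\\[2pt]-h\sqrt{\frac z{z+L}}&\frac{wz+\lambda}{z+L}\end{pmatrix}.\tag{21}
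$$

*The second (collective) block occurs once if $d\asymp L$ and is otherwise absent. The third (star) block occurs with $z=z(k_i)$ for each node with $k_i\ge\epsilon L^3$, where $\epsilon\to0$ slowly. The orthonormal basis is independent of $\lambda$ and $T$ and contains the coordinate vectors of these nodes.*

*Proof.* The diagonal entries of $\mathcal N$ are $(wb_i+\lambda)/(b_i+L)+O(1/L)$. By Eq. (17), the edges inside $W$ contribute norm at most $L^{-1/6+o(1)}$.

Fix $\epsilon$ for now. A star with center $i$ and $k$ edges contributes norm at most $\sqrt{k/(b_iL)}$, and the stars are disjoint. By Eq. (11), deleting all stars with $k_i<\epsilon L^3$ costs $O(\epsilon^{1/6})$. Deleting the edges to the exceptional neighbors in Lemma 1(b) costs $o(1)$.

On a remaining star, Lemma 1(b) gives $k_i/b_i=zh^2+o(L)$. Its center and the uniform vector on its leaves thus span a star block. The other leaf directions give blocks of the first kind.

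It remains to treat $A'$. If $d=o(L)$, then $\|A'\|\le K=o(L)$. Otherwise let $Q$ be the part of the core outside $U$. Then $|Q|=N-o(N)$, and $b_i=d+o(L)$ on $Q$ by Eq. (11) and Lemma 1(a). By (H3), $A'$ is within $o(L)$ of $d$ times the projection onto the uniform vector on $Q$. That vector gives the collective block. Finally let $\epsilon\to0$ slowly. ∎

The blocks depend continuously on $\lambda/L$, $TL$, $d/L$, $z/L$ and $b/(b+L)$, so we may pass to limits in these variables. Suppose that $\lambda=\mathrm i\omega$ with $\omega>0$, and that $\operatorname{Re}w>0$.

* Blocks of the first kind are convex combinations of $w$ and $\lambda/L$, and do not vanish.
* The collective block vanishes exactly when $\omega=d$ and $\theta\equiv\pi/2 \pmod{2\pi}$. The first such delay is $\pi/(2d)$. The root is simple, with $\operatorname{Re}(d\lambda/dT)^{-1}=\omega^{-2}>0$.
* A star block has determinant $F_z/(z+L)$, which can vanish only if $zh^2>0$. In that case, $F_z=0$ reads $w+\mathrm i\omega/z=h^2/w$. Since $\operatorname{Re}(1/w)=1/2$ and $|w|^2=2\operatorname{Re}w$, this is equivalent to $|w|=h$ and $\omega=2z\sin\theta$. So $\theta\equiv\varphi\pmod{2\pi}$, and the first such delay is $T_{\rm hub}$.

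At a star root, $\partial_\lambda(F_z/w)=1-Tzw\ne0$ and $\partial_T(F_z/w)=-\lambda zw$. The root is therefore simple, and

$$\operatorname{Re}(d\lambda/dT)^{-1}=\frac{\sin\varphi}{\omega zh^2}>0 .$$

Thus both kinds of root cross into the right half-plane. They never coincide, because $\operatorname{Re}w=1$ for the collective root and $\operatorname{Re}w\le1/2$ for a star root.

### 4. Exclusion of oscillations among hubs

Lemma 2 gives no information near $w=0$, where the diagonal entry of every node with $b_i\gg L$ is small. Weak couplings between hubs could then produce an earlier instability. The next lemma excludes this.

**Lemma 3.** *If Eq. (3) has a root $\mathrm i\omega$, $\omega>0$, at a delay $T\le(1+o(1))T_0$, then $b_*\lesssim L$.*

*Proof.* Suppose that $b_*/L\to\infty$ along a subsequence. Lemma 1(a) gives $b_*\lesssim L^2$. Equation (13) gives $\theta\ge\pi/2-o(1)$, so

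$$
\omega\gtrsim L,\qquad 1+\cos\theta\ge\tfrac12\sin^2\theta=\frac{\omega^2}{2b_*^2}.\tag{22}
$$

*Step 1: the mode stays near the hubs.* Let $Y_l$ be the set of nodes at distance at least $l$ from the hubs, and let $P_l=\sum_{i\in Y_l}p_i$. For $R/2<l\le R$, all rates in $Y_l$ are below $b_*/2$. Equations (14) and (16) give $\omega P_l/2\le\sqrt KP_{l-1}$. Each step gains a factor $O(L^{-1/2})$, so $\mathcal E(\partial U)\le KP_R=o(1)$.

*Step 2: $b_*>L^{1.1}$.* Use Eq. (15) with $\chi=1$ on $W$, $\chi=-1$ on $S$, and $\chi=0$ elsewhere. The star edges cancel. Rates outside $W$ are $O(L)$, so $\sum_i\chi_ib_ip_i=(1-o(1))b_*$. Equations (16), (17) and (22) yield

$$
L^2/b_*\lesssim L^{1/3+o(1)}\sqrt{b_*}+\sqrt L .
$$

Hence $b_*\ge L^{10/9-o(1)}>L^{1.1}$.

*Step 3: $b_*=o(\omega^2)$.* For $j\in S_i$, Eq. (3) gives $\xi_i=m_j\xi_j-\sum_{l\ne i}a_{jl}\xi_l$. Here $|m_j|\lesssim\omega$, and the edges in the sum join nodes of degree at most $K\lesssim\omega$. Summing squares over $j$ gives $\sum_{i\in W}|S_i||\xi_i|^2\lesssim\omega^2$.

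If $b_i\ge L^{1.9}$, then Lemma 1(a) gives $k_i\gtrsim L^{2.8}$, and so $|S_i|\gtrsim L^{2.8}$. Therefore $b_*\le L^{1.9}+O(L^2\omega^2/L^{2.8})=o(\omega^2)$.

*Step 4: intermediate rates carry little mass.* Let $x\asymp b_*$. Mark the nodes with $b_i>x$, all of which lie in $W$, and let $X_x$ be the set of their outgoing edges. A forest with $n$ edges has adjacency norm at most $\sqrt n$, because its spectrum is symmetric and its squared eigenvalues sum to $2n$. Allowing for one cycle per cluster,

$$
2\mathcal E(X_x)\le\sqrt{n(x)}+1.\tag{23}
$$

Delete $X_x$ from the clusters. Marked nodes now have out-degree zero. Counting edges shows that each marked node lies in a tree component with no other marked node.

Fix $0<\epsilon<1/4$ and take $x=\epsilon b_*$. Let $Y$ be the union of the components whose marked node has rate at most $(1-\epsilon)b_*$. Equations (14), (18) and (23) and Step 1 give

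$$
\epsilon\omega\sum_{i\in Y}p_i\lesssim \frac{L^2}{\epsilon b_*}+1=o(\omega).
$$

So the nodes with $\epsilon b_*<b_i\le(1-\epsilon)b_*$ carry $p$-mass $o(1)$.

*Step 5: a bound on the frequency.* Now take $x=(1-\epsilon)b_*$ and delete $X_x$ instead. On each marked component let $\chi$ alternate in sign, with $\chi=1$ at the marked node. Put $\chi=0$ elsewhere. Only $X_x$ and $\partial U$ contribute to Eq. (15), and Step 4 gives $\sum_i\chi_ib_ip_i\ge(1-2\epsilon-o(1))b_*$. By Eqs. (22) and (23),

$$
(1-2\epsilon-o(1))\,\omega^2/2\le b_*\sqrt{n((1-\epsilon)b_*)}+O(b_*).
$$

Apply Eq. (18) and Step 3, and then let $\epsilon\to0$. We obtain $\omega^4\le40d\Delta+o(\omega^4)$.

In particular $\omega\lesssim L$, so $\sin\theta\to0$. Since $\cos\theta\le o(1)$, we have $\theta\ge\pi-o(1)$. Therefore

$$
40d\Delta\,(T_0/\pi)^4\ge1-o(1).\tag{24}
$$

*Step 6: contradiction.* Equation (24) is false if $d=0$. Otherwise put $u=z(\Delta)/d$. If $u\le1.3$, then $\Delta/d^3<0.37$. Using $T_0\le\pi/(2d)$, the left side of Eq. (24) is at most $2.5\Delta/d^3<0.93$.

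If $u\ge1.3$, use $T_0\le T_{\rm hub}(\Delta)$, together with $\sin\varphi=h\sin(\varphi/2)$ and $(zh)^4=\Delta z$. The left side is at most

$$
\frac{2.5}{u}\Big(\frac{\varphi}{\pi\sin(\varphi/2)}\Big)^4 .
$$

This decreases in $u$. At $u=1.3$ we have $\varphi<2.5$ and $\sin^2(\varphi/2)>0.897$, so it is below $0.96$. Both cases contradict Eq. (24). ∎

### 5. Proof of Theorem 5

Write $\zeta=\lambda/L$. We use the matrix form of Rouché's theorem: if analytic matrices $\mathcal A,\mathcal A'$ satisfy $\|\mathcal A^{-1}(\mathcal A'-\mathcal A)\|<1$ on a circle, their determinants have equally many zeros inside it.

**Collective instability.** Suppose that $d\asymp L$. At $T=\pi/(2d)$ and $\lambda=\mathrm id$, all blocks except the collective one are uniformly invertible. This persists on a small fixed neighborhood in $(\zeta,TL)$.

Increase $TL$ by an arbitrarily small fixed amount. The collective root moves into the right half-plane. Lemma 2 and Rouché's theorem on a small circle give a root of $\det\mathcal N$ there. Thus $T^*\le(1+o(1))\pi/(2d)$.

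**Hub instability.** Suppose that $\Delta\asymp L^3$. Many stars may have almost the same root, so Lemma 2 alone does not provide a suitable circle. We first show that the largest hubs interact very weakly.

Let $\zeta_0$ be the limiting root of the largest star at its first crossing. Let $\mathcal N'$ be $\mathcal N$ with the rows and columns of $\mathcal H$ removed. Since $T_{\rm hub}$ is strictly decreasing, Sec. 3 shows that $\mathcal N'$ has a bounded inverse on a fixed neighborhood of this crossing. There, the roots of $\det\mathcal N$ are those of $\det Z$, where $Z$ is the Schur complement on $\mathcal H$. By Lemma 2,

$$
Z_{ii}=\frac{F_z}{wz+\lambda}+o(1),\qquad z=z(k_i).
$$

Decreasing $\epsilon_0$ preserves (H4). Choose $\epsilon_0$ small, and then choose the neighborhood small. Cauchy's estimate then puts all derivatives $\partial_\zeta Z_{ii}$ close to one nonzero number. On a fixed disc about $\zeta_0$ we thus have

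$$
|Z_{ii}(\zeta)-Z_{ii}(\zeta')|\gtrsim|\zeta-\zeta'|.\tag{25}
$$

If $|\mathcal H|>1$, we bound the off-diagonal entries by the conjugation method of Combes and Thomas [17]. Fix $i\in\mathcal H$. Let $\ell(j)$ be the least number of non-star edges on a path from $i$ to $j$. The stars are disjoint, so $\operatorname{dist}(i,j)\le3\ell(j)+2$. Put

$$q'=\lfloor(q-2)/3\rfloor,\qquad J=\operatorname{diag}\big(L^{\min(\ell(j),q')/8}\big).$$

Conjugation by $J$ changes only the entries of non-star edges in the ball of radius $q$, each by a factor at most $L^{1/8}$. That ball has at most one cycle. Equations (16) and (17) therefore give

$$
\|J\mathcal N'J^{-1}-\mathcal N'\|\le L^{1/8}L^{-1/6+o(1)}=o(1).
$$

So $J\mathcal N'^{-1}J^{-1}$ is bounded. Neighbors of $i$ have $\ell\le1$, while neighbors of any other $i'\in\mathcal H$ have $\ell\ge q'$. Since $\|\mathcal N\|\lesssim1$,

$$
|Z_{i'i}|\lesssim L^{-(q'-1)/8}=o(|\mathcal H|^{-2}).\tag{26}
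$$

Now increase $TL$ by a small fixed amount, so that the limiting root moves to $\zeta_1$ with $\operatorname{Re}\zeta_1>0$. Take a disc of fixed radius $\eta$ about $\zeta_1$, inside both the right half-plane and the disc of Eq. (25). By Hurwitz's theorem, the entry $Z_{ii}$ of a node of degree $\Delta$ has a zero at $\zeta_1+o(1)$.

By Eq. (25), each set $\{\zeta:|Z_{ii}|<\eta'/|\mathcal H|\}$ has diameter $O(\eta'/|\mathcal H|)$. For a small fixed $\eta'$, some circle about $\zeta_1$ with radius in $[\eta/2,\eta]$ avoids all these sets. On that circle, Eq. (26) shows that the off-diagonal part of $Z$ has norm $o(1/|\mathcal H|)$. Rouché's theorem, applied to $Z$ and its diagonal, gives an unstable root. Thus $T^*\le(1+o(1))T_{\rm hub}(\Delta)$.

**Matching lower bound.** If $d=o(L)$ or $\Delta=o(L^3)$, the corresponding term in Eq. (7) is much larger than $1/L$. We have therefore proved $T^*\le(1+o(1))T_0$ in every case.

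Take any root $\mathrm i\omega$, $\omega>0$, at $T^*$. Lemma 3 gives $b_*\lesssim L$. Equation (13) gives $b_*\ge1/T^*\gtrsim L$, and hence $\theta\ge\pi/2-o(1)$. It follows that $\omega\asymp L$, $T^*\asymp1/L$ and $\sin\theta\gtrsim1$. So $\operatorname{Re}w$ stays away from zero.

By Lemma 2, some block is singular in every subsequential limit. By Sec. 3, the limiting delay is then a crossing delay of the collective block or of a star of degree at most $\Delta$. It is therefore at least $T_0$, which proves Eq. (7).

If the ratio of the two terms stays away from $1$, only the first crossing of the minimizing block is possible. This gives the stated values of $\omega T^*$. ∎

### 6. Random networks: proofs of Theorems 2 and 3

We check that (H1)–(H4) hold with probability tending to one. In both models $L$ is asymptotic to a deterministic sequence, which we use to define

$$K=d+L/\log L,\qquad R=\lceil\sqrt{\log L}\,\rceil .$$

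Passing to subsequences, we may assume that $d/L$ and $\Delta/L^3$ converge.

**ER networks.** Let $I(k)=k\log(k/d)-k+d$. Chernoff's bound gives $\Pr(k_i\ge k)\le e^{-I(k)}$ for $k\ge d$. For $k\ge K$ we have $I(k)\gtrsim k/\log^2L$, and in particular $I(K)\gtrsim L/\log^3L$.

For $1\le d\le\sqrt{\log N}$, it is known that $\Delta\sim\log N/\log((\log N)/d)$ [13, Sec. 1.5]. Hence $I(\Delta)\sim\log N$. For larger $d$ we have $\Delta\lesssim d+\log N=o(d^3)$. In all cases $\log N\le L^{3+o(1)}$.

*(H1) and (H2).* If $d\ge\log^2N$, there are no hubs. Assume that $d<\log^2N$, so that $\Delta\le\log^3N$ and $\log L\asymp\log\log N$.

The expected number of subtrees with $v$ nodes is at most $N(ed)^v$. The expected number of connected subgraphs with $v$ nodes and $v+1$ edges is at most $v^2d(ed)^v/N$. Put $v_0=\log N/(2\log(eL))$. With probability tending to one,

$$
\text{no connected subgraph with at most }v_0\text{ nodes has more edges than nodes.}\tag{27}
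$$

Call $m$ hubs *linked* if they lie in a subtree with $v\le(2R+1)m$ nodes. Consider $m\le m_0=\lceil2\log N/I(K)\rceil$, for which $v=o(v_0)$. Fix the tree, its $m$ hubs, and proposed degrees $k_i$.

The numbers $g_i$ of edges from these hubs to nodes outside the tree are independent, and $\mathbb Ee^{tg_i}\le\exp(d(e^t-1))$. Under (27), the proposed degrees require $g_i\le k_i$ and $\sum(k_i-g_i)\le2v$. Apply the exponential Markov inequality to $\sum g_i\log(k_i/d)$. The probability of this event is at most $\exp(-\sum I(k_i)+O(v\log L))$.

Sum over trees, hubs and degrees. The probability that (27) holds and some linked $m$-set has $\sum I(k_i)\ge y$ is at most

$$
N\exp\big(-\max\{y,mI(K)\}+O(mR\log L)\big).
$$

Since $R\log L=o(I(K))$, a union bound over $m\le m_0$ shows that all such sets satisfy

$$
\sum I(k_i)\le(1+o(1))\log N.\tag{28}
$$

In particular, there is no linked $m_0$-set. Hubs of adjacent cells are within distance $2R+1$. So every cluster has fewer than $m_0$ hubs, and these obey Eq. (28).

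Suppose that a cluster has two cycles. Take a spanning set of its links, two further links, and the paths from their ends to the hubs. This subgraph has $O(Rm_0)=o(v_0)$ nodes and violates (27). Thus (H1) holds.

Equation (28) gives $\sum k_i\lesssim\log N\log^2L\le L^{3+o(1)}$. For $k\ge L^{1.2}/\log L$, the inequality $d\le L$ gives

$$
I(k)/k\ge(1-o(1))\big(0.2\log L+\log(L/d)\big)\ge(0.1-o(1))\log(L^3/d).
$$

If $d\le\sqrt{\log N}$, then $\log N\sim I(\Delta)\le\Delta\log(L^3/d)$, so these degrees sum to at most $(10+o(1))\Delta$. Otherwise they sum to $O(\log N)=o(L^3)$. This proves (H2).

*(H3).* By Markov's inequality there are at most $Ne^{-I(K)/2}$ hubs. Hence $|U|\le\Delta^{R+1}Ne^{-I(K)/2}=o(N)$.

Le, Levina and Vershynin proved that the following holds with probability at least $1-1/N$ [18, Theorem 2.1]. If the edges at any set of at most $10N/d$ nodes are deleted, and the remaining maximum degree is $d'$, then $\|A'-\mathbb EA\|\lesssim\sqrt d+\sqrt{d'}$. Taking the set to be the hubs gives the norm bound in (H3).

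To construct the core, repeatedly remove nodes of current degree below $d-d/\log d$. Put $n_1=\lceil Ne^{-\sqrt d}\rceil$. If $n_1$ nodes are removed, each of the first $n_1$ has fewer than $d-d/\log d$ neighbors outside that set. For an absolute constant $c_1>0$, this has probability at most

$$\binom N{n_1}e^{-c_1n_1d/\log^2d}\le e^{-n_1\sqrt d}.$$

The condition on neighbors outside the core is trivial unless $\Delta\asymp L^3$. In that case $d^3\asymp\log N/\log\log N$ and $n_1=N^{1-o(1)}$. The bound on the core then holds simultaneously for all graphs obtained by deleting one node $i$. Each such core lies in the full core and is independent of the edges at $i$. The number of neighbors of $i$ outside it is dominated by a binomial variable of mean at most $2de^{-\sqrt d}$. This exceeds $3\log N/\sqrt d=o(L^3)$ with probability at most $N^{-2}$.

*(H4).* Take $\epsilon_0=10^{-4}$ and $q=\lfloor v_0/5\rfloor$. Then $L^q=N^{1/10-o(1)}$ and $d^q\le N^{1/10}$. A given node has degree at least $(1-\epsilon_0-o(1))\Delta$ with probability at most $N^{-1+\epsilon_0+o(1)}$. Hence $|\mathcal H|\le N^{2\epsilon_0}\le L^{q/100}$.

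Each end of a shortest path has only one neighbor on that path, and the edges leaving the path are independent. So the probability that two nodes of $\mathcal H$ lie within distance $q$ is at most $qNd^qN^{-2+2\epsilon_0+o(1)}+o(1)=o(1)$. Finally, a ball of radius $q$ with two cycles would contain a subgraph on at most $4q+1$ nodes violating (27). Theorem 2 follows. ∎

**Chung–Lu networks.** Apply Theorem 5 with $d=0$, so that (H3) is void. Chernoff's bound gives $k_i=(1+o(1))\kappa_i+O(\log^2N)$ for all $i$. Hence $\Delta\sim\kappa_1$, and (H4) holds with $|\mathcal H|=1$ because $\kappa_2/\kappa_1$ is a constant below $1$. Hubs have weight above $K/2$, and non-hubs have weight at most $2K$. Put

$$
\Omega=\sum_i\kappa_i\asymp N,\qquad \nu=1+\sum_i\frac{\kappa_i^2}{\Omega}=O(1),\qquad \nu_h=\sum_{\kappa_i>K/2}\frac{\kappa_i^2}{\Omega}\lesssim K^{3-\gamma}.
$$

*(H1).* A given subgraph is present with probability $\prod_v\kappa_v^{\deg v}/\Omega^{\#\text{edges}}$. Consider a chain of distinct cells joined by links. In each cell, keep the paths from the entering and leaving links to the hub $i$.

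These nodes have degree two in the resulting subgraph, except that $i$ may have degree one and a non-hub $j$ degree three. In that case $\kappa_i\kappa_j^3\le4\kappa_i^2\kappa_j^2$. Summing over shapes and labels, each cell contributes a factor at most

$$
\varepsilon_N=4(R+1)^3\nu^{2R}\nu_h\le N^{-c_2}
$$

for some $c_2>0$. Closed chains, including loops and double links, thus occur with probability at most $\sum_{m\ge1}\varepsilon_N^m=o(1)$. So all clusters are trees.

*(H2).* An open chain with $m$ interior cells occurs with probability at most $\Omega\varepsilon_N^m$, which is $o(1)$ for a large fixed $m$. Hence all clusters have diameter $O(R)$.

Let $\Omega_l$ be the total weight at distance $l$ from a given node. Given the first $l$ layers, each further node $j$ joins the next layer independently, with probability at most $\kappa_j\Omega_l/\Omega$. A sum of independent variables in $[0,y]$ exceeds twice its mean plus $3y\log N$ with probability at most $N^{-3}$. Thus $\Omega_{l+1}\le2\nu\Omega_l+3\kappa_1\log N$, and $\Omega_l\le\kappa_1N^{o(1)}$ for $l\lesssim R$.

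Fix a small $\epsilon>0$. By the same bound, the nodes with $K/2<\kappa_j\le\kappa_1N^{-\epsilon}$ in these layers have total weight at most $(\nu_h+N^{-\epsilon})\kappa_1N^{o(1)}=o(\kappa_1)$.

At most $N^{\epsilon(\gamma-1)}$ nodes are heavier. The expected number of paths of length $O(R)$ between two of them is at most $N^{2\epsilon(\gamma-1)+o(1)}\kappa_1^2/\Omega$. This is $o(1)$ for small $\epsilon$, because $\gamma>3$. The hub degrees of each cluster therefore sum to at most $(1+o(1))\Delta$.

For $d=0$, Eq. (6) gives $z=\Delta^{1/3}$ and $\varphi=2\pi/3$. Theorem 3 follows. ∎

### 7. Effective coupling: proof of Theorem 4

In this section a bar denotes the mean of a vector, a tilde denotes its mean-zero part, and $\Pi$ is the projection onto mean-zero vectors. Vector errors are measured in the root-mean-square norm.

Chernoff's bound gives $k_i=(1+o(1))d$ uniformly, and Eq. (11) gives the same for $b_i$. The result of Ref. [18], with no edges deleted, gives $\|\Pi A\Pi\|\lesssim\sqrt d$. The variables $(k_i-\mathbb Ek_i)^2$ have variance $O(d^2)$ and pairwise covariance $O(1)$. Chebyshev's inequality therefore gives $v:=\sigma^2/\bar k=1-C+o(1)$.

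The mean-zero part of Eq. (2) is

$$
(2\bar b+\delta-\rho)\tilde b+\Pi(\tilde b^2)=\bar b\,\tilde k+\Pi A\tilde b .
$$

Since $\max_i|\tilde b_i|=o(d)$, this gives $\tilde b=\tilde k/2+o(\sqrt d)$. The mean of Eq. (2) is

$$
(\bar b-\rho)(\bar b+\delta)+\langle\tilde b^2\rangle=\bar k\bar b+\langle\tilde k\tilde b\rangle .
$$

Hence

$$
\bar b=\bar k+\rho-\delta+v/4+o(1).\tag{29}
$$

At $T^*$, Theorem 2 gives $\theta\to\pi/2$ and $\omega\sim d$. Thus $w\to1-\mathrm i$, and $m_i=d+o(d)$ uniformly. On mean-zero vectors, $\Pi(M-A)\Pi$ is therefore invertible, with inverse $(1+o(1))/d$ in norm. Also

$$
y:=\Pi(M-A)\mathbf1=(w/2-1)\tilde k+o(\sqrt d).
$$

The matrix $M-A$ is singular and complex symmetric. Its Schur complement on the constant vector must vanish, which gives

$$
\bar m-\bar k=\langle y^2\rangle/d+o(1)=\mathrm iv/2+o(1).
$$

On the other hand, Eq. (3) gives $\bar m=w\bar b+\mathrm i\omega-\rho+o(1)$. Taking real and imaginary parts and using Eq. (29),

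$$
\bar b\cos\theta=\delta-v/4+o(1),\qquad \omega=\bar b+v/2+o(1).
$$

Consequently,

$$
\frac{\pi}{2T^*}=\frac{\pi\omega}{2\theta}=\bar k+\rho-\Big(1-\frac2\pi\Big)\delta+\Big(\frac34-\frac1{2\pi}\Big)v+o(1).
$$

Expanding Eq. (4) gives $\pi/(2T_{\rm red}(\beta))=\beta+\rho-(1-2/\pi)\delta+o(1)$. Since $T_{\rm red}$ is continuous and strictly decreasing, comparing the two expansions proves Eq. (10). ∎
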